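\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}[1]{\mathbf 1_{\mathrm{#1}}}
\newcommand{\mult}{\operatorname{mult}}
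\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}

\title[The optimal Weyl law for Maxwell transmission eigenvalues]{The Weyl law with optimal remainder and the completeness of the generalized eigenfunctions of the Maxwell transmission eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornerod and Nguyen proved that the generalized eigenfunctions of the Maxwell transmission problem are complete and that its counting function is $O(t^3)$, for $C^2$ coefficients satisfying the conditions of Cakoni and Nguyen. Under the same assumptions, we show that the counting function equals $ct^3+O(t^2)$ with an explicit constant $c$, and that this remainder cannot be improved. We also extend the completeness to $C^1$ domains and to measurable coefficients which are continuous only at the boundary.
\end{abstract}

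\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\R^3$, of class $C^1$ at least, with outward unit normal $\nu$, and real, symmetric, uniformly elliptic matrices $\eps,\mu,\heps,\hmu\in[L^\infty(\Omega)]^{3\times3}$. The \emph{transmission eigenvalues} are the complex numbers $\omega$ for which the system
\begin{equation}\label{sys}
\begin{gathered}
\nabla\times E=i\omega\mu H,\quad \nabla\times H=-i\omega\eps E,\quad
\nabla\times\hat E=i\omega\hmu\hat H,\quad \nabla\times\hat H=-i\omega\heps\hat E\quad\text{in }\Omega,\\
(\hat E-E)\times\nu=(\hat H-H)\times\nu=0\quad\text{on }\pO
\end{gathered}
\end{equation}
has a non-trivial solution in $[L^2(\Omega)]^{12}$. Such problems entered inverse scattering theory with Kirsch \cite{K} and Colton and Monk \cite{CM}; see \cite{CCH} for an account.

Cakoni and Nguyen \cite{CN} proved that the eigenvalues form a discrete set when the coefficients are $C^1$ near $\pO$ and
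\begin{equation}\label{H}
\eps,\mu,\heps,\hmu\text{ are scalar on }\pO,\qquad
\eps\ne\heps,\quad\mu\ne\hmu,\quad\eps/\mu\ne\heps/\hmu\quad\text{on }\pO.
\end{equation}
For a $C^3$ domain and $C^2$ coefficients, Fornerod and Nguyen \cite{FN} then obtained the completeness of the generalized eigenfunctions and the bound $O(t^3)$ for the counting function. We strengthen both conclusions.

Some notation is needed. Write $u=(E,H)$, $Qu=(\eps E,\mu H)$ and $\cM u=(i\nabla\times H,-i\nabla\times E)$. Hats always refer to the second medium. Then \eqref{sys} is the eigenvalue problem for $\cA(u,\hat u)=(Q^{-1}\cM u,\hat Q^{-1}\cM\hat u)$, defined for $u,\hat u\in[H(\curl,\Omega)]^2$ with $u-\hat u\in[H_0(\curl,\Omega)]^2$. The range of $\cA$ lies in the space
\begin{multline*}
\bH(\Omega)=\big\{(E,H,\hat E,\hat H)\in[L^2(\Omega)]^{12}:\ \dive(\eps E)=\dive(\mu H)=\dive(\heps\hat E)=\dive(\hmu\hat H)=0,\\
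(\heps\hat E-\eps E)\cdot\nu=(\hmu\hat H-\mu H)\cdot\nu=0\text{ on }\pO\big\}.
\end{multline*}
Under the assumptions of either theorem below, $\cA$ has a resolvent whose restriction to $\bH(\Omega)$ is compact (Section \ref{s-comp}). Up to a constant factor, this restriction is the operator $\mathcal T_k$ of \cite{FN}. As in that paper, generalized eigenfunctions and algebraic multiplicities refer to it. For $\omega\ne0$, it follows that $\cA-\omega$ is Fredholm and that the multiplicity of $\omega$ is its algebraic multiplicity for $\cA$.

Let $\cN(t)$ be the number of transmission eigenvalues of modulus at most $t$, counted with multiplicity. For $\xi\in\R^3\setminus\{0\}$, let $\lambda_1(x,\xi)^2$ and $\lambda_2(x,\xi)^2$ be the positive eigenvalues of $E\mapsto-\eps(x)^{-1}\big(\xi\times\mu(x)^{-1}(\xi\times E)\big)$, and set
\[
c(\eps,\mu)=\frac1{4\pi^3}\sum_{j=1}^2\int_\Omega\big|\{\xi:\lambda_j(x,\xi)^2<1\}\big|\,dx.
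\]
For scalar coefficients, $c(\eps,\mu)=\frac2{3\pi^2}\int_\Omega(\eps\mu)^{3/2}$. Our main result has exactly the hypotheses of \cite{FN}.

\begin{theorem}\label{thm1}
Let $\Omega$ be of class $C^3$ and let $\eps,\mu,\heps,\hmu\in[C^2(\bar\Omega)]^{3\times3}$ satisfy \eqref{H}. Then
\[
\cN(t)=\big(c(\eps,\mu)+c(\heps,\hmu)\big)t^3+O(t^2)\quad\text{as }t\to+\infty.
\]
\end{theorem}

The second result shows that the conclusions of \cite{FN} require no differentiability of the coefficients.

\begin{theorem}\label{thm2}
Let $\Omega$ be of class $C^1$. Suppose that $\eps,\mu,\heps,\hmu$ have representatives on $\bar\Omega$ which are continuous at each point of $\pO$ and satisfy \eqref{H}. Then the generalized eigenfunctions span a dense subspace of $\bH(\Omega)$, and $\cN(t)=O(t^3)$.
\end{theorem}

The remainder in Theorem \ref{thm1} is optimal, and the last condition in \eqref{H} cannot be dropped.

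\begin{proposition}\label{pro-opt}
There are smooth domains and smooth scalar coefficients such that
\begin{enumerate}
\item[i)] \eqref{H} holds and $\cN$ jumps by at least $j^2-1$ at each integer $j\ge2$;
\item[ii)] $\eps\ne\heps$ and $\mu\ne\hmu$ on $\pO$, and every complex number is a transmission eigenvalue.
\end{enumerate}
\end{proposition}

For Maxwell equations, other spectral results mostly concern the case $\mu=\hmu$, which \eqref{H} excludes. In that case, Haddar and Meng \cite{HM} proved completeness, and Jiang, Liu, Zhang and Zheng \cite{JLZZ} counted the real eigenvalues of a homogeneous ball. For smooth scalar coefficients, Vodev \cite{V21} approximated the Maxwell Dirichlet-to-Neumann map when $|\Im\omega|\ge|\omega|^{3/5+\kappa}$, $\kappa>0$, and deduced an eigenvalue-free region. For the self-adjoint cavity problem, the leading term is known for measurable coefficients \cite{BF,ABF}, and Safarov \cite{S} obtained the remainder $O(t^2)$ for a smooth empty cavity.

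For the scalar transmission problem in $\R^d$, the leading term can be found in Robbiano \cite{Rob} and in Nguyen and Nguyen \cite{NN}. For $C^\infty$ isotropic media, Petkov and Vodev \cite{PV} converted eigenvalue-free regions into remainder estimates. Their method gives at best $O(t^{d-1+\kappa})$ for every $\kappa>0$; see \cite{V18}.

As in \cite{PV}, we compare $\cN$ with self-adjoint counting functions through a determinant on the boundary. However, we do not need a narrow eigenvalue-free region. The self-adjoint problem is treated by commutator sum rules, in the spirit of \cite{HS,LP}. The boundary operator is approximated up to a bounded distance from the real axis through its Riccati equation, a classical tool for Dirichlet-to-Neumann maps \cite{LU}. This gives an upper bound for the determinant which is precise enough to force, by the maximum principle, the lower bound needed for counting.

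Section \ref{s-cav} deals with the cavity problem and Section \ref{s-bdry} with the boundary operator. Theorem \ref{thm1} is proved in Section \ref{s-weyl}. Section \ref{s-comp}, which is independent of these sections, contains the proof of Theorem \ref{thm2}. The examples are in Section \ref{s-opt}.

\section{A Weyl law with remainder for the cavity problem}\label{s-cav}

In Sections \ref{s-cav}--\ref{s-weyl}, the assumptions of Theorem \ref{thm1} are in force. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the spectral parameters, and $s_j(T)=\inf\{\|T-F\|:\operatorname{rank}F<j\}$. We regard $E,H$ as $1$-forms and $\eps,\mu$ as maps from $1$-forms to $2$-forms. Thus $\cM u=(i\,dH,-i\,dE)$, and the scalar product is $(u,u')=\int\eps E\wedge\bar E'+\mu H\wedge\bar H'$.

On $\pO$, put $n=\sqrt{\eps\mu}$ and $y=\sqrt{\eps/\mu}$. Let $w_s$ be a mollification at scale $s$ of the $C^2$ field $w_0=-\nu/n$. The map $(x',s)\mapsto x'+sw_s(x')$ is of class $C^3$ up to $s=0$, and it identifies $\pO\times[0,s_0)$ with a collar of $\pO$. Let $g_0$ be the induced metric of $\pO$ and $*$ the Hodge operator of $n^2g_0+ds^2$. Then
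\begin{equation}\label{iso}
\eps=y\,*\quad\text{and}\quad\mu=y^{-1}*\quad\text{at }s=0.
\end{equation}

Let $A_e$ and $A_m$ be the self-adjoint realizations of $Q^{-1}\cM$ with the conditions $E\times\nu=0$ and $H\times\nu=0$, respectively. Their spectra are symmetric about $0$. This section is devoted to the following result.

\begin{proposition}\label{pro-cav}
The number $N(t)$ of eigenvalues of $A_e\oplus A_m$ in $(0,t]$ is $c(\eps,\mu)t^3+O(t^2)$.
\end{proposition}

We use the known asymptotics $N(t)=c(\eps,\mu)t^3+o(t^3)$ \cite{BF,ABF}. It applies to $A_m$ after exchanging $\eps$ and $\mu$, which does not alter $c(\eps,\mu)$.

Glue two copies of $\bar\Omega$ along $\pO$, with $-s$ as the collar variable of the second one. This gives a closed oriented $C^3$ manifold $\tilde\Omega$. Extend $Q$ by reflection as a positive map. By \eqref{iso}, the extension is Lipschitz, and it is $C^2$ on each half. Splitting fields according to their parity shows that $A=Q^{-1}\cM$ on $\tilde\Omega$ is unitarily equivalent to $A_e\oplus A_m$. We shall use the standard estimate (see \cite{W})
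\begin{equation}\label{gaff}
\|u\|_{H^1(\tilde\Omega)}\lesssim\|du\|+\|d(Qu)\|+\|u\|.
\end{equation}
Below, $\lambda$ runs over the positive eigenvalues of $A$, and $\lambda'$ over all its eigenvalues, including $0$. We denote by $P_\lambda$ the eigenprojection and by $m_\lambda$ its rank. Note that $\sum_{\lambda\le t}m_\lambda/\lambda\lesssim t^2$.

\begin{lemma}\label{lem-tr}
Let $\phi$ run over an orthonormal basis of $\bigoplus_{\lambda\le t}\operatorname{Ran}P_\lambda$. Then $\sum\|\phi\|^2_{L^2(\pO)}\lesssim t^3$.
\end{lemma}

\begin{proof}
Let $t\ge1$ and let $u$ be a unit vector of this space. Since $d(Qu)=0$, \eqref{gaff} gives $\|u\|_{H^1}\lesssim t$, and likewise $\|Au\|_{H^1}\lesssim t^2$. Let $\cD$ be the Lie derivative along a $C^2$ field which, near $\pO$, is tangential and independent of $s$. Then $\cD Q$ is Lipschitz, $\cM\cD u=\cD(QAu)$ and $d(Q\cD u)=-d((\cD Q)u)$. Hence $\|\cD u\|_{H^1}\lesssim t^2$. It follows that $\|u\|_{L^2(\pO)}\lesssim t^{1/2}$ and $\|u\|_{H^{3/2}(\pO)}\lesssim t^2$. The restriction map into $L^2(\pO)$ therefore satisfies $s_j^2\lesssim\min(t,t^4j^{-3/2})$, and we sum over $j$.
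\end{proof}

Using coordinates and a partition of unity, choose finitely many real $C^3$ functions $x_j$ and real $C^2$ vector fields $v_j$ such that $\sum_j\xi(v_j)\,dx_j=\xi$ for every covector $\xi$. Let $\cD_j$ be the Lie derivative along $v_j$. The operator $W_j=Q^{-1}(\cD_jQ)$ is bounded and self-adjoint, and $[A,x_j]$ is a bounded skew-adjoint multiplication operator. On $H^1$,
\begin{equation}\label{alg}
\cD_j+\cD_j^*=-W_j,\qquad\sum_j[\cD_j,x_j]=3,\qquad\sum_j[A,x_j]\cD_j=A+\text{a bounded operator}.
\end{equation}
Define
\[
b(\lambda,\lambda')=-\sum_j\Re\operatorname{Tr}(P_\lambda x_jP_{\lambda'}W_jP_\lambda).
\]
It is symmetric in $\lambda,\lambda'$ when both are positive.

\begin{lemma}\label{lem-sum}
We have
\begin{gather}
\sum_{\lambda'\ne\lambda}\frac{\lambda'+\lambda}{\lambda'-\lambda}\,b(\lambda,\lambda')=3m_\lambda,\qquad
\sum_{\lambda'\ne\lambda}b(\lambda,\lambda')=m_\lambda+O(m_\lambda/\lambda),\label{sum1}\\
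\sum_{\lambda'}|\lambda'-\lambda|\,|b(\lambda,\lambda')|\lesssim m_\lambda,\qquad
\sum_{\lambda\le t<\lambda'}|b(\lambda,\lambda')|\lesssim t^2.\label{sum2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi\in\operatorname{Ran}P_\lambda$ be a unit vector. Since $\cD_j$ commutes with $\cM$, we have $(A-\lambda)\cD_j\phi=\lambda W_j\phi$. Thus
\begin{equation}\label{DW}
(\lambda'-\lambda)P_{\lambda'}\cD_jP_\lambda=\lambda P_{\lambda'}W_jP_\lambda.
\end{equation}
In particular, $P_\lambda W_jP_\lambda=0$ and $P_\lambda\cD_jP_\lambda$ is skew-adjoint. By \eqref{alg},
\[
3=-\sum_j\Re(2\cD_j\phi+W_j\phi,x_j\phi).
\]
Sum over a basis of $\operatorname{Ran}P_\lambda$ and insert $\sum P_{\lambda'}$. The term $\lambda'=\lambda$ vanishes, and \eqref{DW} gives the first identity of \eqref{sum1}. The second one follows from
\[
-\sum_j(W_j\phi,x_j\phi)=-\frac1\lambda\sum_j(\cD_j\phi,[A,x_j]\phi)=\frac1\lambda\sum_j([A,x_j]\cD_j\phi,\phi)=1+O(1/\lambda).
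\]
The first bound of \eqref{sum2} follows from the Cauchy--Schwarz inequality, because $\|(A-\lambda)x_j\phi\|\lesssim1$.

By the same inequality, the last bound reduces to
\begin{equation}\label{two}
\sum_{\lambda\le t<\lambda'}(\lambda'-\lambda)\|P_{\lambda'}x_jP_\lambda\|_{HS}^2\lesssim t^2,\qquad
\sum_{\lambda\le t<\lambda'}\frac{\|P_{\lambda'}W_jP_\lambda\|_{HS}^2}{\lambda'-\lambda}\lesssim t^2.
\end{equation}
We may extend both sums to all $\lambda'\ne\lambda$. Indeed, the terms with $0<\lambda'\le t$ cancel by antisymmetry, and those with $\lambda'\le0$ contribute $O(\sum_{\lambda\le t}m_\lambda/\lambda)$. Now
\[
\sum_{\lambda'}(\lambda'-\lambda)\|P_{\lambda'}x_j\phi\|^2=(x_j[A,x_j]\phi,\phi)=0,
\]
since this number is both real and purely imaginary. Moreover, by \eqref{DW},
\[
\sum_{\lambda'\ne\lambda}\frac{\|P_{\lambda'}W_j\phi\|^2}{\lambda'-\lambda}=\frac1\lambda\Re(\cD_j\phi,W_j\phi)=\frac1\lambda\,O\big(1+\|\phi\|^2_{L^2(\pO)}\big).
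\]
In the last step we integrated by parts on each half of $\tilde\Omega$, where $\cD_j^2Q$ is bounded. Lemma \ref{lem-tr} now yields \eqref{two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-cav}]
Let $F(\lambda)$ equal $-7/3$ on $(0,t]$, $(1-8t^3/\lambda^3)/3$ on $(t,2t]$, and $0$ beyond. It is continuous, and its left derivative $F'$ is $O(1/t)$. On the three intervals, $3F+\lambda F'$ equals $-7$, $1$ and $0$. By \eqref{sum1},
\[
N(2t)-8N(t)=\sum_\lambda\sum_{\lambda'\ne\lambda}b(\lambda,\lambda')\Big(\frac{\lambda'+\lambda}{\lambda'-\lambda}F(\lambda)+\lambda F'(\lambda)\Big)+O(t^2).
\]
The terms with $\lambda'\le0$ contribute $O(t^2)$, by the first bound of \eqref{sum2}. By symmetry, the others add up to
\[
\sum_{\lambda<\lambda'}b(\lambda,\lambda')\Big(\lambda F'(\lambda)+\lambda'F'(\lambda')-(\lambda+\lambda')\frac{F(\lambda')-F(\lambda)}{\lambda'-\lambda}\Big).
\]
The bracket is bounded. It vanishes if $\lambda,\lambda'$ both lie in the first interval or both in the third, and it is $O(|\lambda'-\lambda|/t)$ if both lie in the second. Hence \eqref{sum2}, used at $t$ and at $2t$, gives $N(2t)=8N(t)+O(t^2)$. Dividing by $8t^3$ and summing over $t,2t,4t,\dots$, we obtain $N(t)/t^3=c(\eps,\mu)+O(1/t)$.
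\end{proof}

\section{An approximation of the boundary operator}\label{s-bdry}

From now on $t$ is large, and
\[
h=1/t,\qquad\eta=\Im\omega,\qquad k=-ih\omega,\qquad 1/10\le|k|\le10.
\]
For real, nowhere vanishing $a,b\in C^2(\pO)$, let $L[a,b]=h^2(d^*a\,d+d\,b\,d^*)$ act on the $1$-forms of $(\pO,g_0)$. Let $\Pi$ be the orthogonal projection onto the coexact forms, $\Pi'=I-\Pi$ the one onto the closed forms, and $J=\Pi-\Pi'$. They commute with $L[a,b]$. The $L^2$ product of $1$-forms on a surface is conformally invariant, and
\[
L:=L[n^{-2},n^{-2}]=h^2(d^\dagger d+dd^\dagger),
\]
where $d^\dagger$ is the codifferential of $n^2g_0$.

For $|r|\le2$, we give $H^r=H^r(\pO)$ the norm $\|f\|_r=\|(1+L)^{r/2}f\|$, and similarly for forms of other degrees. By elliptic regularity, interpolation and duality, replacing $L$ by $|L[a,b]|$ gives equivalent norms, uniformly in $h$. Multiplication by a $C^j$ function is uniformly bounded on $H^r$ for $|r|\le j\le2$.

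Extend $y$ to a positive $C^2$ function on $\bar\Omega$ which is independent of $s$ near $\pO$, and put $\sigma=\frac12d\log y$. We take $y^{1/2}E$, $y^{-1/2}H$ as new fields and $\eps/y$, $y\mu$ as new coefficients, keeping the letters $u$, $E$, $H$, $Q$. This change is unitary. Now $Q=*$ at $s=0$, and the Maxwell operator becomes
\[
A=Q^{-1}(\cM+Z),\qquad Zu=(i\sigma\wedge H,\,i\sigma\wedge E),
\]
which we consider on $[H(\curl,\Omega)]^2$. Let $e$ be the tangential trace of $E$, let $m=\nu\times H$, and set
\[
\Gamma_0u=\Pi e+\Pi'm,\qquad\Gamma_1u=\Pi m+\Pi'e.
\]
By the trace theorem for $H(\curl)$ \cite{BCS}, the map $(\Gamma_0,\Gamma_1)$ is onto $H^{1/2}\times H^{-1/2}$, its kernel is $[H_0(\curl,\Omega)]^2$, and
\[
(Au,u')-(u,Au')=i(\Gamma_1u,\Gamma_0u')+i(\Gamma_0u,\Gamma_1u').
\]
Hence the restriction $A_0$ of $A$ to $\ker\Gamma_0$ is self-adjoint. Its boundary condition is a weighted form of the DB condition of \cite{LS}.

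For $\eta\ne0$, put $\cR=(A_0-\omega)^{-1}$. Let $\cP f=\cP(\omega)f$ be the solution of $Au=\omega u$, $\Gamma_0u=f$, and let $\Lambda=\Gamma_1\cP:H^{1/2}\to H^{-1/2}$. Green's formula gives
\begin{gather}
\Lambda(\bar\omega)=-\Lambda(\omega)^*,\qquad\Re(\Lambda f,f)=\eta\|\cP f\|^2=\eta\|\cP(\bar\omega)f\|^2,\label{flux}\\
\Gamma_1u-\Lambda\Gamma_0u=-i\cP(\bar\omega)^*(A-\omega)u\quad\text{for all }u\in[H(\curl,\Omega)]^2.\label{green}
\end{gather}
With the principal square root, define
\[
\rho=(k^2+L)^{1/2},\qquad\Lambda_0=\rho/k,\qquad X=\Lambda-\Lambda_0.
\]
For $\eta\ge1$, put $\delta_0=(h/\eta)^{1/2}$ and $\delta=\delta_0+\eta^{-5/3}$. Then $h\lesssim\delta_0\le\delta\lesssim1/\eta$. We say that a family $T$ of operators between two Sobolev spaces is \emph{of class $\cX$} if, for some constants $\eta_0$, $C$ and all $\eta\ge\eta_0$,
\begin{equation}\label{classX}
\|T\|\lesssim\delta(\delta+h\eta)^{-1/2},\qquad s_j(T)\lesssim\delta(1+t^2/j)^{1/2}\quad\text{for }j\ge Ct^{3/2}.
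\end{equation}
This class contains the families of norm $O(\delta)$. It is stable under sums and under products with uniformly bounded operators. Its members are $O(h)$ at $\omega=it$. The goal of this section is

\begin{proposition}\label{pro-X}
The family $X:H^{1/2}\to H^{-1/2}$ is of class $\cX$.
\end{proposition}

The proof rests on three lemmas.

\begin{lemma}\label{lem-count}
Let $a,b,V\in C^2(\pO)$ be real and nowhere zero. The operator $\cL=V^{-1}L[a,b]$, which is self-adjoint for the weight $|V|$, has $O(\tau t^2)$ eigenvalues in any interval of length $\tau\ge h^{1/2}$ contained in a fixed bounded set.
\end{lemma}

\begin{proof}
Let $\lambda$ belong to the interval and $f$ to its spectral subspace. Then $\|f\|_2\lesssim\|f\|$ and $\|(\cL-\lambda)f\|\lesssim\tau\|f\|$. Take a partition $\sum\chi_i^2=1$ at scale $h^{1/2}$ and freeze the coefficients on each support. This gives $\sum\|(\cL_i(hD)-\lambda)\chi_if\|^2\lesssim\tau^2\|f\|^2$, where the Hermitian matrix $\cL_i(\xi)$ has the frozen eigenvalues $a|\xi|^2/V$ and $b|\xi|^2/V$. The set $\Xi_i\subset\R^2$ where one of them is within $M\tau$ of $\lambda$ has area $O(M\tau)$. For a large fixed $M$, we obtain $\|f\|^2\lesssim\sum\|\mathbf 1_{\Xi_i}(hD)\chi_if\|^2$. Summing over an orthonormal basis bounds the dimension by $C\sum\|\mathbf 1_{\Xi_i}(hD)\chi_i\|^2_{HS}\lesssim\tau t^2$.
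\end{proof}

Let $\one{lo}$ and $\one{hi}$ be the spectral projections onto $\{L\le200\}$ and $\{L>200\}$. Given $\eta>0$ and $0<\theta\le1$, we split the spectrum of $L$ into a glancing, a propagating and an evanescent part:
\[
\one g=\mathbf 1_{\{|\Lambda_0|<\theta\}},\qquad
\one p=\one{lo}\mathbf 1_{\{|\Lambda_0|\ge\theta,\ |\arg\Lambda_0|\le\pi/4\}},\qquad
\one e=I-\one g-\one p.
\]
Note that $\one{hi}\le\one e$. Since $\Re k=h\eta>0$ and $\arg\rho$ lies between $0$ and $\arg k$, we have
\begin{equation}\label{zones}
|\Lambda_0|^2\ge h\eta/10,\qquad\Re\Lambda_0\ge\theta/\sqrt2\ \text{ on }\operatorname{Ran}\one p,\qquad\Re\rho\gtrsim\theta(1+L)^{1/2}\ \text{ on }\operatorname{Ran}\one e.
\end{equation}

\begin{lemma}\label{lem-ev}
i) For $\eta\ge1$, we have $\|\cP\one e\|\lesssim(h/\theta)^{1/2}(1+(\eta\theta)^{-1})$. Moreover, if $f=\one ef$,
\[
|(Xf,f')|+|(X^*f,f')|\lesssim h^{1/2}\theta^{-3/2}\|f\|_{1/2}\|\cP f'\|.
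\]
In particular, $\|\cP\one{hi}\|\lesssim h^{1/2}$ and $\|X\one{hi}\|+\|\one{hi}X\|\lesssim h^{1/2}\|\cP\|$.

ii) Every $(f,g)\in H^{1/2}\times H^{-1/2}$ equals $(\Gamma_0u,\Gamma_1u)$ for some $u$ with
\[
\|u\|+h\|Au\|\lesssim h^{1/2}(\|f\|_{1/2}+\|g\|_{-1/2}).
\]
\end{lemma}

\begin{proof}
Consider the equation $\cM u=\omega*u$ on $\pO\times(0,\infty)$. It determines the $ds$-component of $E$ as $E_s=-k^{-1}hd^\dagger m$, and that of $H$ in the same way from $h\,de$. The remaining equations are
\[
h\partial_se=-km-k^{-1}h^2dd^\dagger m,\qquad h\partial_sm=-ke-k^{-1}h^2d^\dagger de.
\]
In terms of the traces on the level sets of $s$, they read
\begin{equation}\label{model}
h\partial_s\Gamma_0u=-k\Gamma_1u,\qquad h\partial_s\Gamma_1u=-k\Lambda_0^2\Gamma_0u.
\end{equation}
Take the solution with $\Gamma_0u=e^{-s\rho/h}f$ and $\Gamma_1u=\Lambda_0e^{-s\rho/h}f$. Multiply it by a fixed cut-off $\chi(s)$, equal to $1$ near $0$, and call the result $\cU f$. Put $\cE=(A-\omega)\cU$. Since $Q=*+O(s)$, \eqref{zones} gives, for $f=\one ef$,
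\[
\|\cE f\|^2\lesssim\int_0^\infty(1+s/h)^2\|e^{-s\rho/h}f\|_1^2\,ds\lesssim h\theta^{-3}\|f\|_{1/2}^2,\qquad\|\cU f\|^2\lesssim h\theta^{-1}\|f\|_{1/2}^2.
\]
The same bounds hold at $\bar\omega$. By uniqueness and \eqref{green},
\begin{equation}\label{UE}
\cP=\cU-\cR\cE,\qquad X=i\cP(\bar\omega)^*\cE.
\end{equation}
Together with \eqref{flux}, this proves i). For ii), take $u=\cU(it)f_++\cU(-it)f_-$ with $2f_\pm=f\pm(1+L)^{-1/2}g$.
\end{proof}

Let $\cD$ be the Lie derivative along $\chi(s)\partial_s$, with $\chi$ supported where $y$ is independent of $s$. It commutes with $\cM+Z$. Put $W=Q^{-1}(\cD Q)$, and define two operators on the finite-dimensional space $\operatorname{Ran}\one{lo}$:
\[
\beta=\one{lo}\Lambda\one{lo},\qquad F=\one{lo}\cP(\bar\omega)^*W\cP\one{lo}.
\]
For $\eta>0$, \eqref{flux} shows that $e^{-s\beta}$, $s\ge0$, is a contraction semigroup. The Kallman--Rota inequality \cite{KR} then gives
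\begin{equation}\label{KR}
\|\beta f\|^2\le4\|f\|\,\|\beta^2f\|.
\end{equation}

\begin{lemma}\label{lem-ric}
There is a constant $\eta_0$ such that, for $\eta\ge\eta_0$ and $f,f'\in\operatorname{Ran}\one{lo}$,
\begin{gather}
\|\cP\|\lesssim\eta^{-1/2},\qquad\|(\beta^2-\Lambda_0^2-F)f\|\lesssim h\|f\|,\label{ric1}\\
|((\beta F+F\beta)f,f')|\lesssim h\|f\|\|f'\|+\eta^{-1}\|\cP f\|\|\cP f'\|.\label{ric2}
\end{gather}
\end{lemma}

\begin{proof}
Let $u=\cP f$. We first check that $u\in H^1(\Omega)$. The pair $(Q-Z/\omega)u=\cM u/\omega$ is closed. Its normal traces are given by $df$ and $d^\dagger f$, so they belong to $H^{1/2}$. Write $u=w+d\varphi$ with $w,\varphi\in H^1$ \cite{BS}. Then $\varphi$ solves a Neumann problem with the coercive $C^1$ coefficient $Q-Z/\omega$ and data in $L^2\times H^{1/2}$. Hence $\varphi\in H^2$.

The norm $q$ of $\Lambda\one{lo}:L^2\to H^{1/2}$ is therefore finite. Put $p=\|\cP\|$ and $\varsigma=h+h^{1/2}p$. Lemma \ref{lem-ev} ii) gives $p\lesssim h^{-1/2}/\eta$. With Lemma \ref{lem-ev} i) and \eqref{flux}, we get
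\begin{equation}\label{apriori}
\varsigma\lesssim1/\eta,\qquad p^2\lesssim h+q/\eta.
\end{equation}

The field $v=h\cD u$ satisfies $(A-\omega)v=ikWu$. On $\pO$, the equations give $kE_s=-h(d^\dagger m-\sigma\cdot m)$. By Cartan's formula, the tangential trace of $h\cD E$ is $-km+h\,dE_s-hE_s\sigma$. Compared with \eqref{model}, there are two new terms. The term $-hE_s\sigma$ is $O(h(1+q)\|f\|)$ in $H^{1/2}$. The term $k^{-1}h^2d(\sigma\cdot m)$ has the same bound in $H^{-1/2}$; being exact, it only enters $\Gamma_1v$. The substitution $(E,H,\sigma)\to(H,-E,-\sigma)$ gives the corresponding facts for $h\cD H$. Define $S$ on $\operatorname{Ran}\one{lo}$ by $\Gamma_0v=-kSf$. Applying \eqref{green} to $v$, we obtain
\begin{equation}\label{S}
S=\Lambda+O(h(1+q))\ \text{ into }H^{1/2},\qquad
\Lambda S-\Lambda_0^2=\cP(\bar\omega)^*W\cP+O(h(1+q))\ \text{ into }H^{-1/2}.
\end{equation}

Apply $\one{hi}$ to the second relation. Since $\|\one{hi}g\|_{1/2}\lesssim\|\Lambda_0\one{hi}g\|_{-1/2}$, Lemma \ref{lem-ev} gives $\|\one{hi}S\|\lesssim\varsigma(1+q)$. Applying $\one{lo}$ then gives
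\[
\beta^2-\Lambda_0^2-F=O\big((h+\varsigma^2)(1+q)^2\big).
\]
By \eqref{KR} and \eqref{apriori}, it follows that $\|\beta\|^2\lesssim1+(1+q)^2/\eta$ and $q\lesssim\|\beta\|+(1+q)/\eta$. Thus $q\lesssim1$ if $\eta_0$ is large. Then $p\lesssim\eta^{-1/2}$ and $\varsigma\lesssim\delta_0\le h^{1/2}$, which proves \eqref{ric1}.

These bounds also give $\cP(S-\beta)=O(h)$, so that
\[
h\cD u=-k\cP\beta f+h\omega\cR Wu+O(h\|f\|).
\]
The conjugation $(E,H)\mapsto(\bar E,-\bar H)$ shows that the same formula holds at $\bar\omega$. For $u'=\cP(\bar\omega)f'$, it reads
\[
h\cD u'=-\bar k\cP(\bar\omega)\beta^*f'+h\bar\omega\cR^*Wu'+O(h\|f'\|).
\]
The full traces of $u,u'$ are $O(\|f\|)$ and $O(\|f'\|)$ in $L^2(\pO)$, and $\cD^2Q$ is bounded. An integration by parts therefore yields $(Wh\cD u,u')+(Wu,h\cD u')=O(h\|f\|\|f'\|)$. Inserting the two formulas and using $\|\cR\|\le1/\eta$, we obtain \eqref{ric2}.
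\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-X}]
Put $\delta_1=\delta+\|F\|\lesssim1/\eta$, and let $\max(\delta_1,h\eta/10)\le\theta^2\le1$. Note that $\theta\ge1/\eta$. By \eqref{KR} and \eqref{ric1}, $\|\beta\one g\|\lesssim\theta$. With \eqref{flux} and Lemma \ref{lem-ev}, this gives
\begin{equation}\label{ge}
\|\cP(\one g+\one e)\|^2\lesssim\theta/\eta.
\end{equation}
Every operator $T$ on $\operatorname{Ran}\one{lo}$ satisfies
\begin{equation}\label{syl}
T\one p=\int_0^\infty e^{-s\beta}(\beta T+T\Lambda_0)e^{-s\Lambda_0}\one p\,ds,
\end{equation}
and the same holds with $\beta^*,\Lambda_0^*$. Taking $T=\beta-\Lambda_0$ and its adjoint, we find
\begin{equation}\label{prop}
\|(\beta-\Lambda_0)\one p\|+\|(\beta-\Lambda_0)^*\one p\|\lesssim\delta_1/\theta\le\theta.
\end{equation}
By \eqref{flux}, it follows that $\|\cP e^{-s\Lambda_0}\one p\|^2\lesssim\eta^{-1}(s^{-1}+\theta)e^{-s\theta/2}$.

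Next take $T=F$ in \eqref{syl}, and write $\beta F+F\Lambda_0=\beta F+F\beta-F(\beta-\Lambda_0)$. From \eqref{ric2} and \eqref{prop},
\[
\|F\one p\|\lesssim h/\theta+\eta^{-2}\theta^{-1/2}+\delta_1^2/\theta^2.
\]
The same bound holds for $F^*\one p$. The remaining block of $F$ is $O(\theta/\eta)$, by \eqref{ge}. Choose $\theta^2=\max(h\eta/10,\eta^{-4/3},M\delta_1)$, which is at most $1$ if $\eta_0$ is large. We get
\[
\delta_1\le C\big(\delta+(M\delta_1)^{1/2}/\eta+\delta_1/M\big).
\]
With $M=2C$, this implies $\delta_1\lesssim\delta$.

Return to a general $\theta$ as above. Lemma \ref{lem-ev} and \eqref{ric1} give $\|X\one{hi}\|+\|\one{hi}X\|\lesssim\delta_0$. Lemma \ref{lem-ev} and \eqref{ge} give $\|(\one g+\one e)X\one e\|\lesssim\delta_0/\theta$. Combining these with \eqref{prop}, we obtain
\begin{equation}\label{Xfinal}
\|X(I-\one g)\|\lesssim\delta/\theta,\qquad\|X\one g\|\lesssim\theta.
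\end{equation}
The smallest admissible $\theta$ gives the first bound of \eqref{classX}, since $\one g=0$ when $\theta^2=h\eta/10$. For the second bound, take $\theta^2=\min(1,c_0j/t^2)$ with $c_0$ small, so that $\operatorname{rank}\one g<j$ by Lemma \ref{lem-count}. If this $\theta$ is admissible, use \eqref{Xfinal}. Otherwise the first bound already gives $\|X\|\lesssim\delta/\theta$.
\end{proof}

\section{The Weyl law with optimal remainder - Proof of Theorem \ref{thm1}}\label{s-weyl}

Let $\cO=\{t/4<|\omega|<4t\}$. Consider a meromorphic family $F$ on $\cO$ with real poles, whose rank is bounded for each $t$. We say that it is \emph{of surface type} if at each non-real $\omega$ it can be written as $F_1+F_2$ with
\[
\operatorname{rank}F_1\lesssim t^2,\qquad\|F_1\|\lesssim(1+1/|\eta|)^C,\qquad\|F_2\|\lesssim1,\qquad\|F_2\|_{\mathrm{tr}}\lesssim t^2.
\]
If $F$ acts in a single space, Weyl's inequalities then give
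\begin{equation}\label{detup}
\log|\det(I+F)|\le Ct^2\log(2+1/|\eta|).
\end{equation}
A family is \emph{negligible} if, for each $\kappa>0$ and all large $t$, it is the sum of a holomorphic family of norm at most $\kappa$ and a family of surface type, with constants depending on $\kappa$. Negligible families are stable under sums, products, and products with uniformly bounded holomorphic families. By Lemma \ref{lem-count}, the embedding $H^r\to H^{r'}$ is negligible for $r>r'$.

We use the multiplicity $\mult(B,\omega)$ of Gohberg and Sigal \cite{GS}, defined for finitely meromorphic Fredholm families which are invertible somewhere. It is additive under products and over the diagonal of a triangular matrix. For the identity plus a finite-rank family, it is the order of the determinant. For a family $T-\omega$, it is the algebraic multiplicity of $\omega$ for $T$, which we denote by $\mult(T,\omega)$.

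Theorem \ref{thm1} will be derived from the following counting result.

\begin{proposition}\label{pro-ind}
Let $\cL=V^{-1}L[a,b]$ be as in Lemma \ref{lem-count}. Let $L_j=L[a_j,b_j]$, where $a_j,b_j$ and $\varphi_j$ are positive $C^2$ functions, and put
\[
P=1+k^{-2}\cL,\qquad G=k^{-1}\sum_{j=1,2}\varphi_j(k^2+L_j)^{1/2}\varphi_j.
\]
Let $B:H^{1/2}\to H^{-1/2}$ be meromorphic in $\cO$, with $\|B(it)\|\lesssim1$. Assume that
\begin{enumerate}
\item[a)] $B(\omega)-k^{-1}B(it)$ is negligible;
\item[b)] $B(-\omega)=-JB(\omega)J$;
\item[c)] $V^{-1}BG-P:H^{3/2}\to H^{-1/2}$ is of class $\cX$.
\end{enumerate}
Then $\mult(B,\cdot)$ is defined in $\cO$. If its negative values add up to $O(t^2)$ on each real interval of length one, then
\[
\sum_{t/2<|\omega|\le t}\mult(B,\omega)=O(t^2).
\]
\end{proposition}

\subsection{Three lemmas}

The first lemma concerns the real axis. Separating the nearby poles, as we do in its proof, is an idea of Markus and Matsaev \cite{MM}.

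\begin{lemma}\label{lem-real}
The spectral subspace of $A_0$ for $[\tau-1,\tau+1]$ has dimension $O(t^2)$ if $t/8\le|\tau|\le8t$. Moreover, $\Lambda(\omega)-k^{-1}\Lambda(it)$ is negligible.
\end{lemma}

\begin{proof}
Let $u$ belong to this subspace and satisfy the $O(t^2)$ linear conditions $\one{lo}\Gamma_1u=0$. By \eqref{green} at $\omega=\tau+i$ and Lemma \ref{lem-ev} i), $\|\Gamma_1u\|_{-1/2}\lesssim h^{1/2}\|u\|$. Lemma \ref{lem-ev} ii) provides $v$, linear in $u$ and with the same traces, such that $\|v\|+h\|Av\|\lesssim h\|u\|$. The map $u\mapsto u-v$ is injective, its values have zero tangential traces, and $\|(A-\tau)(u-v)\|\le C\|u-v\|$. The dimension of its range is thus at most the number of eigenvalues of $A_e$ in $[\tau-C,\tau+C]$. This number is $O(t^2)$ by Proposition \ref{pro-cav}.

For $|\eta|\ge\eta_0$, Proposition \ref{pro-X} gives $\|\Lambda\|\lesssim1$. For $|\eta|<\eta_0$, put $\omega_0=\Re\omega+i\eta_0$. Then
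\[
\cP(\omega)=(I+(\omega-\omega_0)\cR)\cP(\omega_0),\qquad\Lambda(\omega)-\Lambda(\omega_0)=-i(\omega-\omega_0)\cP(\bar\omega_0)^*\cP(\omega).
\]
Hence $\|\Lambda\|\lesssim1+1/|\eta|$, and $\Lambda-\one{hi}\Lambda\one{hi}$ is of surface type.

On $\operatorname{Ran}\one{hi}$, the families $\Lambda_0$, $\cU$, $\cE$ are holomorphic in $\cO$, and the last two are $O(h^{1/2})$. The family $(\Lambda_0(\omega)-k^{-1}\Lambda_0(it))\one{hi}$ is bounded on $H^{1/2}$, so it is negligible as a map into $H^{-1/2}$. By \eqref{UE},
\[
\one{hi}X\one{hi}=i\one{hi}\big(\cU(\bar\omega)^*\cE-\cE(\bar\omega)^*\cR\cE\big)\one{hi}.
\]
Remove from $\cR$ the eigenvalues $\lambda$ with $t/8\le|\lambda|\le8t$. What remains of the right-hand side is holomorphic and $O(h)$. The removed eigenvalues with $|\lambda-\Re\omega|\le1$ give an operator of rank $O(t^2)$ and norm $O(h/|\eta|)$. The others give an operator of norm $O(h)$ and trace norm $O(ht^2\log t)$. The removed part is thus of surface type.
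\end{proof}

\begin{lemma}\label{lem-com}
Let $N_j=k^{-1}(k^2+L_j)^{1/2}$ with $L_j$ as in Proposition \ref{pro-ind}, let $\varphi\in C^2(\pO)$, and let $\eta\ge1$.
\begin{enumerate}
\item[i)] $[N_j,\varphi]:H^r\to H^{r-1}$ is $O(\delta_0)$ for $r=1/2$ and $r=3/2$.
\item[ii)] $[N_1,N_2]:H^{3/2}\to H^{-1/2}$ is of class $\cX$.
\item[iii)] If $Y=\Pi\varphi\Pi'$ or $Y=\Pi'\varphi\Pi$, then $L_j^{1/2}Y$, $(N_j-1)Y$ and $Y(N_j-1)$ are $O(h)$ on $H^{\pm1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_j=kN_j$ and $\zeta=e^{-\frac i2\arg k}$. Then $\Re(\zeta\rho_j)\ge|\rho_j|/\sqrt2\gtrsim(h\eta)^{1/2}$. Testing on eigenforms of $L_j$ shows that
\[
[\rho_j,T]=\zeta\int_0^\infty e^{-s\zeta\rho_j}[L_j,T]e^{-s\zeta\rho_j}\,ds.
\]
Either exponential gains half a derivative at the cost of a factor $1+s^{-1/2}$. Hence, for $0<\theta\le1$,
\begin{equation}\label{com}
\big\|[\rho_j,T]\mathbf 1_{\{|\rho_j|\ge\theta\}}\big\|\lesssim\theta^{-1}\|[L_j,T]\|_{H^r\to H^{r'}},
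\end{equation}
both from $H^{r-1/2}$ to $H^{r'}$ and from $H^r$ to $H^{r'+1/2}$. The projection is the identity when $\theta$ is a small multiple of $(h\eta)^{1/2}$. Since $[L_j,\varphi]:H^1\to L^2$ is $O(h)$, i) follows.

Because $d^2=0$, the commutator $[L_1,L_2]$ is the sum of $h^4d(b_1d^*d\,b_2-b_2d^*d\,b_1)d^*$ and an analogous term with $a_1,a_2$. The operator in parentheses has order one, so $[L_1,L_2]:H^2\to H^{-1}$ is $O(h)$. By \eqref{com}, $[L_1,\rho_2]:H^{3/2}\to H^{-1}$ is $O(\delta_0)$. By \eqref{com} again, $[\rho_1,\rho_2]\mathbf 1_{\{|\rho_1|\ge\theta\}}:H^{3/2}\to H^{-1/2}$ is $O(\delta_0/\theta)$. In particular, $\|[\rho_1,\rho_2]\|\lesssim\delta_0(h\eta)^{-1/2}=1/\eta\le\delta^{1/2}$. With Lemma \ref{lem-count}, this proves ii).

Finally, $d(\varphi\Pi'f)=d\varphi\wedge\Pi'f$ and $d^*(\varphi\Pi f)=-d\varphi\cdot\Pi f$, which gives $L_j^{1/2}Y=O(h)$. Since $\Re N_j\ge0$ and $N_j^2-1=L_j/k^2$, we have $|N_j-1|\lesssim L_j^{1/2}$. The rest of iii) follows from this and by duality.
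\end{proof}

We recall Backlund's lemma, a consequence of Jensen's formula; see \cite[\S9.4]{T}. Fix a plane domain, a compact subset, and a segment in the domain. Let $g$ be holomorphic in the domain and have no zero on the segment. If $\log|g|\le a$ everywhere and $\log|g|\ge-a$ at some point of the compact set, then $\arg g$ changes by $O(a+1)$ along the segment.

\begin{lemma}\label{lem-pot}
Let $r_0,a\ge1$ and $R=2^Nr_0$ with $N$ large. Let $g$ be holomorphic in $\{\Re w>r_0/2,\ |w|<3R\}$, without zeros on $[r_0,R]$. Assume that, with $x=\Re w$,
\[
\log|g(w)|\le\frac ax\big(x^{-1/9}+(x/R)^{1/9}\big),\qquad\text{and}\qquad\log|g|\ge-\frac aR\ \text{ on }[R/2,R].
\]
Then, for each $r\in[r_0,R/4]$, there is a point $w$ with $|w-r|=r$, $\Re w\ge r$ and $\log|g(w)|\ge-Ca/r$. Moreover, $\arg g$ changes by $O(a+N)$ along $[r_0,R/2]$.
\end{lemma}

\begin{proof}
The second assertion follows from the first one by applying Backlund's lemma, after scaling, to each dyadic segment $[r,2r]$.

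For the first assertion, let $\kappa=1/27$ and $\alpha(w)=|w|^{-\kappa}+(|w|/R)^\kappa$. For a small absolute constant $b$, consider
\[
D=\{r<|w|<R,\ \Re w>b\,\alpha(w)|w|\},\qquad v(w)=a^{-1}\log|g(r+w)|.
\]
The assumed upper bound decreases with $x$, and $\alpha\le2$ in $\bar D$. Hence $v\le C_b\alpha^{2-1/9}/|w|\le2C_b\alpha/|w|$ in $\bar D$. Define the harmonic functions
\[
\Psi=\Re\big(R^{-\kappa}w^{\kappa-1}-w^{-1-\kappa}\big),\qquad\psi=\Re(1/w-w/R^2)-(b/c_0)\Psi.
\]
We have $|\Psi|\le\alpha/|w|$. Since $\cos((1-\kappa)\pi/2)>0>\cos((1+\kappa)\pi/2)$, there is an absolute $c_0>0$ such that $\Psi\ge c_0\alpha/|w|$ on $\partial D\setminus\{|w|=r\}$, for $b$ small and $R$ large. On that set we therefore have $v\le C_1\Psi$ and $\psi\le0$. If $b\le c_0/8$, we also have $\psi(R/2)\ge1/R$, and $\psi\le2/r$ on $|w|=r$.

Let $M=4C_1+2$, and suppose that $v\le-2(M+C_1)/r$ on $\partial D\cap\{|w|=r\}$. Then the subharmonic function $v-C_1\Psi+M\psi$ is non-positive on $\partial D$, hence at $R/2$. This gives $v(R/2)\le-2/R$, contrary to the assumption.
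\end{proof}

\subsection{Proof of Proposition \ref{pro-ind}}

\emph{Step 1: a determinant on $\cO$.}
The operator $G(it)$ is coercive on $H^{1/2}$. By Lemma \ref{lem-com}, its commutator with $(1+L)^{1/2}$ is $O(h)$ from $H^{3/2}$ to $H^{-1/2}$. Hence $G(it):H^{3/2}\to H^{1/2}$ has a uniformly bounded inverse.

Fix a large $M$. Define $G_\infty$ like $G$, but with $(k^2+L_j)^{1/2}$ replaced by $(1+L_j)^{1/2}$ on $\{L_j\le M\}$. Then $G_\infty=k^{-1}G(it)+O(1/M)$. Let $\Theta=\mathbf 1_{\{|\cL|\le M\}}$, $\Theta'=I-\Theta$, and $P_\infty=P\Theta'+k^{-2}(\cL+i)\Theta$. The families $G_\infty$ and $P_\infty$ are holomorphic in $\cO$, and they and their inverses are uniformly bounded. They differ from $G$ and $P$ by operators of rank $O(t^2)$, and from $k^{-1}G(it)$ and $k^{-2}P(it)$ by negligible families.

By a), and by c) at $\omega=it$, the family $V^{-1}BG_\infty-P_\infty$ is negligible. We can therefore write
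\[
V^{-1}BG_\infty=T+F,
\]
with $T$ holomorphic, $\|P_\infty^{-1}T-I\|\le1/10$, and $F$ of surface type. Put $B_\infty=VTG_\infty^{-1}$ and
\[
\Delta=\det(I+T^{-1}F)=\det(B_\infty^{-1}B).
\]
This meromorphic function satisfies \eqref{detup}, and Step 3 shows that it is not identically zero. Its order at $\omega$ is $\mult(B,\omega)$. By the argument principle, it suffices to prove that $\arg\Delta$ changes by $O(t^2)$ along any circle $|\omega|=\tau\in[t/2,2t]$ free of zeros and poles.

By b), $\Delta(-\omega)/\Delta(\omega)=\det(\tilde B_\infty^{-1}B_\infty)$, where $\tilde B_\infty(\omega)=-JB_\infty(-\omega)J$. This quotient is holomorphic and has no zeros, and both it and its inverse satisfy \eqref{detup}. By the mean value property, the logarithm of its modulus is $O(t^2)$ in $\{t/3<|\omega|<3t\}$. Its argument thus changes by $O(t^2)$ along half-circles. Consequently, we only need to consider the upper half-circle.

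\emph{Step 2: a normalized determinant.}
Let $\omega\in\cO$ with $\eta_0\le\eta\le|\Re\omega|$. On each of the two components of this region, $\Im k^2$ has a fixed sign and $|\Im k^2|\gtrsim h\eta$. Write $V^{-1}BG=P(I+K)$, so that $PK$ is of class $\cX$. Then $\|\Theta'K\|\lesssim\delta^{1/2}$, and we enlarge $\eta_0$ so that $\|\Theta'K\|\le1/10$. Put
\[
\Delta_1=\det\big(I+(I+\Theta'K)^{-1}\Theta K\big),\qquad U=T^{-1}P_\infty(I+\Theta'K).
\]
We have $\|U-I\|\le1/2$. Moreover,
\[
T(U-I)=F+V^{-1}B(G-G_\infty)+P_\infty-P-\Theta PK
\]
has trace norm $O(t^2)$. Hence $\log\det U=O(t^2)$. By multiplicativity,
\[
\Delta\,\det(G_\infty^{-1}G)=\det U\,\det(P_\infty^{-1}P)\,\Delta_1.
\]

The forms of $kG$ and $kG_\infty$ have positive real parts. The $O(t^2)$ eigenvalues of $G_\infty^{-1}G$ other than $1$ therefore avoid $(-\infty,0]$, and they are bounded. Next, $\det(P_\infty^{-1}P)=\prod(k^2+\lambda)/(\lambda+i)$, the product being over the eigenvalues of $\cL$ in $[-M,M]$. Each numerator stays in a half-plane. By Lemma \ref{lem-count}, the logarithm of the modulus of the product is at least $-C(t^2+t^{3/2}\log t)$. We conclude that, on each component,
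\begin{equation}\label{ratio}
\arg(\Delta/\Delta_1)\text{ has oscillation }O(t^2),\qquad\log|\Delta|\ge\log|\Delta_1|-Ct^2.
\end{equation}

\emph{Step 3: the size of $\Delta_1$.}
In the same region, $\|P^{-1}\|\lesssim(h\eta)^{-1}$. By Lemma \ref{lem-count}, $s_j(P^{-1})\lesssim1+t^2/j$ for $j\ge Ct^{3/2}$. With \eqref{classX}, this gives
\[
\|K\|\lesssim t/\eta^2+(t/\eta^2)^{3/2},\qquad s_j(\Theta K)\lesssim\delta\,(t^2/j)^{3/2}\quad\text{for }j\ge Ct^{3/2}.
\]
Weyl's inequalities yield
\[
\log|\Delta_1|\le\sum_j\log\big(1+2s_j(\Theta K)\big)\lesssim t^{3/2}\log(2+t/\eta^2)+t^2\delta^{2/3}.
\]
Since $\delta^{2/3}\lesssim\eta^{-1}\big((\eta/\sqrt t)^{2/3}+\eta^{-1/9}\big)$, we obtain
\begin{equation}\label{up}
\log|\Delta_1|\le\frac{Ct^2}\eta\big(\eta^{-1/9}+(\eta/\sqrt t)^{1/9}\big)\quad\text{for }\eta_0\le\eta\lesssim\sqrt t.
\end{equation}
If $\eta\ge C_2\sqrt t$ with $C_2$ large, then $\|K\|\le1/4$ and $\delta\lesssim t^{-3/4}$. Thus $\|\Theta K\|_{\mathrm{tr}}\lesssim t^{3/2}$, and
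\begin{equation}\label{top}
\Delta_1\ne0,\qquad\log\Delta_1=O(t^{3/2})\quad\text{for }C_2\sqrt t\le\eta\le|\Re\omega|.
\end{equation}

\emph{Step 4: the argument of $\Delta$.}
Write $\omega=\tau e^{iw/\tau}$, so that the upper half-circle is $w\in[0,\pi\tau]$. For $|w|\le\tau/2$ and $\Re w>0$, we have $\omega\in\cO$ and $\frac12\Re w\le\eta\le2\Re w$. Take $r_0=4\eta_0$ and $R=2^Nr_0\in[4C_2\sqrt t,8C_2\sqrt t]$. By \eqref{up} and \eqref{top}, Lemma \ref{lem-pot} applies to $\Delta_1$ with $a=Ct^2$. Together with \eqref{top} and \eqref{ratio}, it shows that $\arg\Delta$ changes by $O(t^2)$ along $[r_0,\tau/2]$. It also provides a point $w_0$ with $|w_0|\le2r_0$, $\Re w_0\ge r_0$ and $\log|\Delta(w_0)|\ge-Ct^2$.

To treat $[0,r_0]$, let $g=\Delta\prod(\omega-\lambda)$, the product being over the poles of $\Delta$ within $10r_0$ of $\tau$, with multiplicity. By assumption, there are $O(t^2)$ factors. By \eqref{detup} and subharmonicity, $\log|g|\le Ct^2$ for $|w|<3r_0$. Moreover, $\log|g(w_0)|\ge-Ct^2$. Backlund's lemma shows that $\arg g$ changes by $O(t^2)$ along $[0,r_0]$. Each factor contributes $O(1)$, so the same holds for $\arg\Delta$.

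The arc near $-\tau$ is treated identically, with $\omega=-\tau e^{-iw/\tau}$. For the remaining arc $w/\tau\in[1/2,\pi-1/2]$, apply Backlund's lemma to $\Delta$ in the variable $w/\tau$. The upper bound is \eqref{detup}, and the lower bound at $w=\tau/2$ comes from \eqref{ratio} and \eqref{top}. \qed

\subsection{Proof of Theorem \ref{thm1}}

We apply Proposition \ref{pro-ind} twice. The symmetry $(E,H)\mapsto(E,-H)$ gives $\Lambda(-\omega)=-J\Lambda(\omega)J$, from which b) follows in both cases.

\emph{Step 1: the eigenvalues of $A_0$.}
Let $B=\Pi\Lambda\Pi+\Pi'\Lambda\Pi'$. The condition $e=0$ reads $\Pi\Gamma_0u=\Pi'\Gamma_1u=0$. Compose $(A-\omega,\Pi\Gamma_0,\Pi'\Gamma_1)$ with the inverse of $(A-\omega,\Pi\Gamma_0,\Pi'\Gamma_0)$. The result is triangular, with diagonal $(I,I,\Pi'\Lambda\Pi')$. Treating $m=0$ in the same way, we get
\[
\mult(B,\omega)=\mult(A_e\oplus A_m,\omega)-2\mult(A_0,\omega).
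\]
Lemma \ref{lem-real} gives a) and the bound on the negative multiplicities. Proposition \ref{pro-X} gives c) with $G=\Lambda_0$, $V=1$ and $\cL=L$. By Propositions \ref{pro-ind} and \ref{pro-cav},
\begin{equation}\label{A0}
\sum_{t/2<|\omega|\le t}\mult(A_0,\omega)=\tfrac78\,c(\eps,\mu)t^3+O(t^2).
\end{equation}
The analogous formula holds for $\hat A_0$.

\emph{Step 2: the transmission eigenvalues.}
Let $\gamma=(\hat y/y)^{1/2}$. For the rescaled fields, the boundary conditions of \eqref{sys} are $\hat e=\gamma e$ and $\hat m=\gamma^{-1}m$. Equivalently,
\[
\Gamma_0\hat u-D_1\Gamma_0u-Y_1\Gamma_1u=0,\qquad\Gamma_1\hat u-D_2\Gamma_1u-Y_2\Gamma_0u=0.
\]
Here $D_1=\Pi\gamma\Pi+\Pi'\gamma^{-1}\Pi'$ and $Y_1=\Pi\gamma\Pi'+\Pi'\gamma^{-1}\Pi$, while $D_2,Y_2$ are obtained by exchanging $\gamma$ and $\gamma^{-1}$. Replacing the second condition by $\Gamma_0u=0$ gives a triangular problem with the multiplicities of $A_0\oplus\hat A_0$. The argument of Step 1 then yields
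\[
\mult(B,\omega)=\mult(\cA,\omega)-\mult(A_0\oplus\hat A_0,\omega),\qquad
B:=J\big(\hat\Lambda(D_1+Y_1\Lambda)-D_2\Lambda-Y_2\big).
\]
By Lemma \ref{lem-com} iii), $Y_j:H^{-1/2}\to H^{1/2}$ is uniformly bounded and $\one{hi}Y_j=O(h)$. So $Y_j$ is negligible, and Lemma \ref{lem-real} again gives a) and the bound on the negative multiplicities.

It remains to check c). Take $L_1=L[\hat n^{-2},n^{-2}]$ and $L_2=L[n^{-2},\hat n^{-2}]$, so that $N_1=\hat\Lambda_0\Pi+\Lambda_0\Pi'$ and $N_2=\Lambda_0\Pi+\hat\Lambda_0\Pi'$. Write $\equiv$ for equality modulo $\cX$. By Proposition \ref{pro-X} and parts iii) and i) of Lemma \ref{lem-com},
\[
B\equiv J\big(\hat\Lambda_0(\Pi\gamma+\Pi'\gamma^{-1})-(\Pi\gamma^{-1}+\Pi'\gamma)\Lambda_0\big)\equiv N_1\gamma-N_2\gamma^{-1}.
\]
Choose $\varphi_1=\gamma^{1/2}$ and $\varphi_2=\gamma^{-1/2}$. Parts i) and ii) of Lemma \ref{lem-com} give
\[
BG\equiv\gamma^2N_1^2-\gamma^{-2}N_2^2+[N_1,N_2]\equiv V+k^{-2}L[a,b],
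\]
where
\[
V=\gamma^2-\gamma^{-2}=\frac{\heps/\hmu-\eps/\mu}{y\hat y},\qquad
a=\frac{\hmu^{-2}-\mu^{-2}}{y\hat y},\qquad
b=y\hat y\,(\eps^{-2}-\heps^{-2}).
\]
The three inequalities in \eqref{H} say precisely that $V$, $a$ and $b$ do not vanish. Thus c) holds. Proposition \ref{pro-ind} and \eqref{A0} give
\[
\cN(t)-\cN(t/2)=\tfrac78\big(c(\eps,\mu)+c(\heps,\hmu)\big)t^3+O(t^2).
\]
Summing over $t,t/2,t/4,\dots$ proves the theorem. \qed

\section{Completeness for measurable coefficients - Proof of Theorem \ref{thm2}}\label{s-comp}

We return to the original fields, and use on $[L^2(\Omega)]^{12}$ the scalar product with weight $(Q,\hat Q)$. Let $\cJ(u,\hat u)=(u,-\hat u)$. The operator $\cJ\cA$ is symmetric by Green's formula. Testing its adjoint on compactly supported fields, and then on pairs $(u,u)$, shows that it is self-adjoint.

\emph{Step 1: the resolvent.}
Fix $\kappa>0$. We claim that, for $|\Im\omega^2|\ge\kappa|\omega|^2$ and $|\omega|$ large,
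\begin{equation}\label{res}
|\omega|\,\|U\|\lesssim\|(\cA-\omega)U\|\quad\text{for }U\in D(\cA).
\end{equation}
In a half-space, for constant scalar coefficients satisfying \eqref{H} and for $U$ of small support, this is proved in \cite[Corollary 3.1]{CN}; see also \cite[Lemma 2.1 i)]{FN}. The estimate is stable under small $L^\infty$ perturbations of the coefficients, since the error is absorbed by its left-hand side.

Near $x_0\in\pO$, flatten the boundary by a $C^1$ diffeomorphism whose differential at $x_0$ is a rotation. The pull-back of $1$-forms preserves the form of the system, and the new coefficients are uniformly close to their values at $x_0$ in a small neighborhood. So \eqref{res} holds for $U$ supported near $x_0$. It also holds for $U$ compactly supported in $\Omega$, because $\cA$ is symmetric on such fields. The commutators of $\cA$ with a smooth partition of unity are bounded, and they are absorbed for large $|\omega|$. This proves \eqref{res}.

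Since $\cA^*=\cJ\cA\cJ$, the resolvent $\cR(\omega)=(\cA-\omega)^{-1}$ exists for these $\omega$ and is $O(1/|\omega|)$.

\emph{Step 2: singular values.}
Let $\cG$ consist of the fields $(\nabla\varphi_1,\nabla\varphi_2,\nabla\hat\varphi_1,\nabla\hat\varphi_2)$ with $H^1$ potentials such that $\varphi_j-\hat\varphi_j\in H_0^1(\Omega)$. Then $\cG\subset\ker\cA$ and $\bH(\Omega)=\cJ\cG^\perp$. Hence $\operatorname{Ran}\cA\subset\bH(\Omega)$, and $\bH(\Omega)$ is invariant under $\cR(\omega)$.

On a bounded Lipschitz domain, there are bounded linear decompositions $H(\curl)=H^1+\nabla H^1$ and $H_0(\curl)\subset H^1+\nabla H^1_0$ \cite{BS}. Apply them to $\hat u$ and $u-\hat u$. It follows that each $U\in D(\cA)\cap\cG^\perp$ is the projection onto $\cG^\perp$ of a field which depends linearly on $U$ and has $H^1$ norm $O(\|U\|+\|\cA U\|)$. The restriction of $(\cJ\cA-i)^{-1}$ to $\cG^\perp$ thus satisfies $s_j\lesssim j^{-1/3}$.

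For $F\in\bH(\Omega)$ and $U=(\cJ\cA-i)^{-1}\cJ F$, we have
\[
\cR(\omega)F=U+\cR(\omega)(\omega-i\cJ)U.
\]
Therefore $s_j(\cR(\omega)|_{\bH(\Omega)})\lesssim j^{-1/3}$. By Weyl's inequalities, the eigenvalues of this operator are $O(j^{-1/3})$, that is, $\cN(t)=O(t^3)$.

\emph{Step 3: completeness.}
Since $D(\cA)$ is dense in $[L^2(\Omega)]^{12}$, \eqref{res} implies that $-\omega\cR(\omega)F\to F$ for every $F$, along any ray other than the four half-axes. Hence the part of $\cA$ in $\bH(\Omega)$ is densely defined.

We now use \cite[Corollary XI.9.31]{DS}: a densely defined operator has a complete system of generalized eigenvectors if its resolvent lies in the Schatten class of order $p$ and grows at most polynomially along rays which divide the plane into angles smaller than $\pi/p$. By Steps 1 and 2, this applies with $p=4$. \qed

\section{Optimality - Proof of Proposition \ref{pro-opt}}\label{s-opt}

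i) Let $\Omega$ be the unit ball and $n=2/(1+|x|^2)$. Take $\eps=\mu=n$, $\heps=2n$ and $\hmu=n/2$. Then \eqref{H} holds. The metric $n^2dx^2$ makes $\Omega$ a hemisphere of $\mathbb S^3$, so $A_e\oplus A_m$ is equivalent to the Maxwell operator of $\mathbb S^3$. On the coexact $1$-forms of $\mathbb S^3$, the Laplacian has the eigenvalue $j^2$ with multiplicity $2(j^2-1)$, for each $j\ge2$. Hence $j$ has multiplicity at least $j^2-1$ for $A_e$ or for $A_m$. An eigenfunction $(E,H)$ of $A_e$ gives the solution $(E,H,E/2,H)$ of \eqref{sys}, and one of $A_m$ gives $(E,H,E,2H)$.

ii) Let $(r,\phi,x_3)$ be cylindrical coordinates, and let $(\varrho,\vartheta)$ be polar coordinates about $(3,0)$ in the $(r,x_3)$ half-plane. Orient $\vartheta$ so that $(\nabla\varrho,\nabla\phi,\nabla\vartheta)$ is a direct frame, and let $\Omega=\{1<\varrho<2\}$. If $\psi'>0$, the fields
\[
E=e^{i\omega\psi(\varrho)}\nabla\phi,\qquad H=e^{i\omega\psi(\varrho)}\nabla\vartheta
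\]
solve the Maxwell equations with $\eps=\psi'r/\varrho$ and $\mu=\psi'\varrho/r$, for every $\omega$. Take $\psi=\varrho$ for the first medium and $\hat\psi=\varrho+\frac1{4\pi}\sin(2\pi\varrho)$ for the second. The two pairs of fields coincide on $\pO$, where $\heps=\frac32\eps$ and $\hmu=\frac32\mu$. (For scalar anisotropic problems with non-discrete spectrum, see \cite{LV}.) \qed

\end{document}
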